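\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vte}{\vt_\ep}
\newcommand{\vue}{\vu_\ep}
\newcommand{\rb}{\overline{\vr}}
\newcommand{\tb}{\overline{\vt}}
\newcommand{\mb}{\overline{\mu}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\pb}{\overline{p}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
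\newcommand{\cB}{\mathcal{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Divh}{\mathrm{div}_h}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dx}{\,\D x}
\newcommand{\dt}{\,\D t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intQ}[1]{\int_0^T\!\!\int_\Omega #1 \dx\dt}
\newcommand{\avO}[1]{\fint_\Omega #1 \dx}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\bf On the Rayleigh--B\'enard convection problem for rotating fluids with ill--prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, at low Mach and Rossby numbers, weak solutions of the Navier--Stokes--Fourier system in a heated rotating cylinder converge \emph{strongly} to a planar flow for \emph{arbitrary} initial data of bounded scaled energy. The convergence holds in the energy norm on compact intervals of positive times, and the vertical motion stays negligible up to infinite time. This removes the hypothesis of smooth, well--prepared data from a theorem of Fanelli and Feireisl.
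\end{abstract}

{\small \tableofcontents}

\section{Introduction}

Rotating convection is usually modelled by the Oberbeck--Boussinesq (OB) system, with the centrifugal acceleration added to gravity in the buoyancy force, see Ecke and Shishkina \cite{ES}. Fanelli and Feireisl \cite{FF} found that the corresponding singular limit of the Navier--Stokes--Fourier (NSF) system is a different one. A planar Navier--Stokes flow is coupled to a three--dimensional heat equation, which carries the non--local boundary condition discovered by Bella, Feireisl and Oschmann \cite{BFO}. Their theorem concerns a fixed time interval and \emph{well--prepared} data: the limit of the initial data is smooth, planar, solenoidal, in hydrostatic balance, and compatible with the boundary conditions. Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FGS} studied the limit system further, and their application to the NSF system is subject to the same restrictions. The fate of a flow that is convecting at the initial time was thus left open, as was the possibility that convection sets in later.

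Ill--prepared data have been treated in related settings. Without rotation, and with complete slip on the boundary, \cite{FF24} proves weak convergence to the OB system with the non--local boundary condition. Fast rotation in an infinite slab is the subject of \cite{FGGN} for barotropic fluids and of \cite{DFSW} for thermally insulated ones. Bresch, Desjardins and G\'erard-Varet \cite{BDG} analysed waves and boundary layers in a rotating cylinder in the absence of thermal effects. In bounded domains, the damping of sound by a no--slip wall was proved by Desjardins, Grenier, Lions and Masmoudi \cite{DGLM}, under a geometric condition. Jiang and Masmoudi \cite{JM} obtained such damping in the hydrodynamic limit of the Boltzmann equation.

Our aim is to show that the conclusion of \cite{FF} needs \emph{no preparation of the data}, and that the topology of convergence need not be weakened at positive times. The mechanism is the following.
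\begin{itemize}
\item Ill--prepared data create acoustic and inertial waves. Since the dissipation is bounded, a wave that survives for a positive time must satisfy the Dirichlet conditions of the viscous problem.
\item In an acoustic wave the temperature is proportional to the pressure. The pressure then satisfies both the Neumann and the Dirichlet condition, so it vanishes.
\item An inertial wave that sticks to the lateral wall vanishes as well.
\item Once the velocity is compact, the density can neither oscillate nor concentrate. Hence the solution is well prepared at almost every positive time.
\end{itemize}

\subsection{Problem formulation}

\subsubsection{Physical domain}

The fluid fills the cylinder
\[
\Omega = B \times (0,1), \qquad B \subset \R^2 \ \mbox{a bounded domain of class } C^2 .
\]
The cross section may be multiply connected. We write $x = (\vc x_h,x_3)$ and $\langle f\rangle = \int_0^1 f \,\D x_3$.

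\subsubsection{Primitive Navier--Stokes--Fourier system}

The Mach number is $\ep$, the Froude number is $\sqrt\ep$, and the Rossby number is $\delta = \delta(\ep)$. The density $\vr$, the temperature $\vt$ and the velocity $\vu$ obey
\begin{align}
\partial_t \vr + \Div(\vr\vu) &= 0, \label{nsf1}\\
\partial_t(\vr\vu) + \Div(\vr\vu\otimes\vu) + \frac1{\ep^2}\Grad p + \frac2\delta \vc e_3\times\vr\vu &= \Div\bS + \frac1\ep \vr\Grad G + \frac1{2\delta^2}\vr\Grad|\vc x_h|^2, \label{nsf2}\\
\partial_t(\vr e) + \Div(\vr e\vu) + \Div\vc q &= \ep^2\bS:\Ds\vu - p\,\Div\vu. \label{nsf3}
\end{align}
Here $G = \vc g\cdot x$ with $\vc g\in\R^3$, $\Ds\vu$ is the symmetric gradient, $\Ds^0\vu$ is its traceless part, and
\[
\bS = 2\mu(\vt)\Ds^0\vu + \eta(\vt)\Div\vu\,\mathbb I, \qquad \vc q = -\kappa(\vt)\Grad\vt .
\]
The last two terms of \eqref{nsf2} add up to $\ep^{-1}\vr\Grad F_\ep$, where
\[
F_\ep = G + \frac{\ep}{2\delta^2}|\vc x_h|^2 + \mathrm{const}, \qquad \intO{F_\ep} = 0 .
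\]

\subsection{Singular limit}

Unless stated otherwise, we assume
\begin{equation}\label{scal}
\frac{\ep}{\delta^2}\to k\in[0,\infty) \quad\mbox{as } \ep\to0 .
\end{equation}
Then $\ep/\delta\to0$ and $F_\ep\to F = G + \frac k2|\vc x_h|^2 + \mathrm{const}$. Our main results concern fast rotation, $\delta\to0$. The setting of \cite{FF} is $\delta = \sqrt\ep$, with $B$ a disc.

The waves live on the two time scales $\ep$ and $\delta$. We handle both by one estimate for the Fourier transform in time, and no boundary layer is constructed. The underlying principle is that a fast conservative motion without eigenfunctions of finite dissipation is damped at once. It is familiar from the work of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} on passive scalars.

Section \ref{s:nsf} contains the hypotheses and the definition of weak solutions. The results are stated in Section \ref{s:main}. Uniform bounds are derived in Section \ref{s:bounds}, and the limit is performed in Section \ref{s:limit}.

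\section{Mathematics of the Navier--Stokes--Fourier system}\label{s:nsf}

We write $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$ for the norms of $L^q(\Omega)$ and $W^{1,q}(\Omega)$, and $L^pL^q$ for $L^p(0,T;L^q(\Omega))$. Constants hidden in $\lesssim$ do not depend on $\ep$.

\subsection{Constitutive relations}

The hypotheses are those of \cite{FF}. With $Z = \vr/\vt^{3/2}$ and $a>0$, the pressure, internal energy and entropy are
\[
p = \vt^{5/2}P(Z) + \frac a3\vt^4, \qquad \vr e = \frac32\vt^{5/2}P(Z) + a\vt^4, \qquad \vr s = \vr\mathcal S(Z) + \frac{4a}3\vt^3 .
\]
We suppose that $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, and
\[
0 < -Z\mathcal S'(Z) = \frac32\,\frac{\frac53P(Z) - P'(Z)Z}{Z}\le c, \qquad \lim_{Z\to\infty}\mathcal S(Z) = 0, \qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0 .
\]
Gibbs' relation $\vt Ds = De + pD(1/\vr)$ holds, and $\partial_\vr p$, $\partial_\vt p$, $\partial_\vt s$ are positive. Since $0<\mathcal S(Z)\lesssim 1 + [\log(1/Z)]^+$, we have
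\begin{equation}\label{growth}
\vr^{5/3}+\vt^4 \lesssim p,\ \vr e \lesssim 1+\vr^{5/3}+\vt^4, \qquad \vr\big(1+\mathcal S(Z)\big)^2 \lesssim \vr + \vt^{3/2}.
\end{equation}
The transport coefficients are $C^1$ functions with
\[
\mu(\vt)\gtrsim 1+\vt, \quad |\mu'(\vt)|\lesssim1, \quad 0\le\eta(\vt)\lesssim1+\vt, \quad 1+\vt^\beta\lesssim\kappa(\vt)\lesssim1+\vt^\beta, \quad \beta>6 .
\]

\subsection{Boundary and initial conditions}

The velocity satisfies the no--slip condition on the lateral wall and the complete slip condition on the two plates. The associated space is
\[
V = \big\{\vu\in W^{1,2}(\Omega;\R^3)\ \big|\ \vu = 0 \mbox{ on } \partial B\times(0,1),\ u_3 = 0 \mbox{ on } B\times\{0,1\}\big\}.
\]
We fix constants $\rb,\tb>0$ and a function $\vt_B\in C^2(\R^3)$, and prescribe $\vt = \tb+\ep\vt_B$ on $\partial\Omega$.

The size of a state is measured by its \emph{scaled energy}
\begin{equation}\label{energy}
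E_\ep = \intO{\Big[\frac12\vr|\vu|^2 + \frac1{\ep^2}\mathcal H(\vr,\vt)\Big]},
\end{equation}
where
\[
\mathcal H(\vr,\vt) = H(\vr,\vt) - \partial_\vr H(\rb,\tb)(\vr-\rb) - H(\rb,\tb), \qquad H = \vr e - \tb\vr s .
\]
We write $E_\ep(t)$ for its value along a solution, and $E_\ep(0)$ for its value at the initial data $\vr_{0,\ep}\ge0$, $\vt_{0,\ep}>0$, $\vu_{0,\ep}$. The same convention applies to other quantities. Our only hypothesis on the data is
\begin{equation}\label{data}
\avO{\vr_{0,\ep}} = \rb, \qquad E_\ep(0)\lesssim1 .
\end{equation}
It allows for oscillations, concentrations and vacuum. By \eqref{coerc} below, along a subsequence,
\begin{equation}\label{data2}
\frac{\vr_{0,\ep}-\rb}\ep\to\cR_0, \qquad \frac{\vt_{0,\ep}-\tb}\ep\to\cT_0, \qquad \vr_{0,\ep}\vu_{0,\ep}\to\rb\vu_0 \qquad\mbox{weakly in } L^1(\Omega),
\end{equation}
and $\|\cR_0\|_2^2+\|\cT_0\|_2^2+\|\vu_0\|_2^2\lesssim\liminf E_\ep(0)$.

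\subsection{Weak formulation of the NSF system}

Let $\sigma = \vt^{-1}\big(\ep^2\bS:\Ds\vu - \vc q\cdot\Grad\vt/\vt\big)$. For $\varphi\in C^1_c([0,T)\times\overline\Omega)$, put
\[
\mathcal N(\varphi) = -\intQ{\Big[\vr s\,\partial_t\varphi + \Big(\vr s\vu+\frac{\vc q}\vt\Big)\cdot\Grad\varphi + \sigma\varphi\Big]} - \intO{(\vr s\varphi)(0)} .
\]

\begin{Definition}[{\bf Weak solution}]\label{def}
A triple $(\vr,\vt,\vu)$ is a \emph{weak solution} of the NSF system in $(0,T)$ if all integrals below are finite and the following holds.
\begin{itemize}
\item {\bf Regularity.} We have $0\le\vr\in L^\infty L^{5/3}$, $\vu\in L^2(0,T;V)$, $\vt>0$ a.e., $\vt^{\beta/2},\log\vt\in L^2(0,T;W^{1,2}(\Omega))$, and $\vt-\tb-\ep\vt_B\in L^2(0,T;W^{1,2}_0(\Omega))$.
\item {\bf Equation of continuity.} For all $\varphi\in C^1_c([0,T)\times\overline\Omega)$,
\begin{equation}\label{cont}
\intQ{\big[\vr\partial_t\varphi+\vr\vu\cdot\Grad\varphi\big]} = -\intO{(\vr\varphi)(0)} .
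\end{equation}
\item {\bf Momentum equation.} For all $\bphi\in C^1_c([0,T)\times\overline\Omega;\R^3)$ with $\bphi(t)\in V$,
\begin{multline}\label{mom}
\intQ{\Big[\vr\vu\cdot\partial_t\bphi + (\vr\vu\otimes\vu-\bS):\Grad\bphi + \frac p{\ep^2}\Div\bphi\Big]}\\
+\intQ{\vr\Big(\frac1\ep\Grad F_\ep - \frac2\delta\vc e_3\times\vu\Big)\cdot\bphi} = -\intO{(\vr\vu\cdot\bphi)(0)} .
\end{multline}
\item {\bf Entropy inequality.} $\mathcal N(\varphi)\ge0$ for all $0\le\varphi\in C^1_c([0,T)\times\Omega)$.
\item {\bf Ballistic energy inequality.} With $\mathcal E = \intO{(\frac{\ep^2}2\vr|\vu|^2+\vr e)}$,
\begin{equation}\label{ball}
\mathcal A(\psi,\widetilde\vt) \equiv \int_0^T\psi'\mathcal E\dt + \psi(0)\mathcal E(0) + \ep\intQ{\psi\vr\vu\cdot\Grad F_\ep} + \mathcal N(\psi\widetilde\vt)\ge0
\end{equation}
for all $0\le\psi\in C^1_c[0,T)$ and all positive $\widetilde\vt\in C^1(\overline\Omega)$ equal to $\tb+\ep\vt_B$ on $\partial\Omega$.
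\end{itemize}
\end{Definition}

This concept is due to Chaudhuri and Feireisl \cite{CF}. Every weak solution in the sense of \cite{FF} satisfies Definition \ref{def}. For existence we refer to \cite{CF}, \cite[Chapter 12]{FNo} and \cite[Section 2.3]{FF}.

A weak solution can be \emph{restarted} at almost every $t_0$: its restriction to $(t_0,T)$ is a weak solution with the data $(\vr,\vt,\vu)(t_0)$. This holds at every Lebesgue point of $t\mapsto(\vr,\vr\vu,\vr s,\vr|\vu|^2,\vr e)\in L^1(\Omega)$, as one sees by cutting off the test functions in time.

\section{Main results}\label{s:main}

From now on, $p_\vr,p_\vt,s_\vr,s_\vt$ denote partial derivatives evaluated at $(\rb,\tb)$, and $\pb,\overline s,\mb,\kb$ denote values at that state. Gibbs' relation gives $s_\vr = -p_\vt/\rb^2$. The material parameters are
\[
\alpha = \frac{p_\vt}{\rb p_\vr}, \qquad c_v = \tb s_\vt, \qquad c_p = c_v+\frac{\tb\alpha p_\vt}{\rb}, \qquad \lambda = 1-\frac{c_v}{c_p}\in(0,1).
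\]
We use the planar test fields
\[
\mathcal D_h = \big\{(\bphi_h(\vc x_h),0)\ \big|\ \bphi_h\in C_c^\infty(B;\R^2),\ \Divh\bphi_h = 0\big\}.
\]
Let $L^2_h$ be their closure in $L^2(\Omega;\R^3)$, and let $\vc P$ be the orthogonal projection onto $L^2_h$.

The \emph{target system} (TS) for $\vU = (\vv(t,\vc x_h),0)$, $\cR$, $\cT$ and $\Theta = \cT-\lambda\avO\cT$ reads
\begin{align}
\Divh\vv = 0,\qquad \rb\big[\partial_t\vv+\Divh(\vv\otimes\vv)\big]+\nabla_h\Pi &= \mb\Delta_h\vv+\langle\cR\rangle\nabla_hF &&\mbox{in } B, \label{ts1}\\
\rb c_p\big[\partial_t\Theta+\vU\cdot\Grad\Theta\big]-\rb\tb\alpha\,\vU\cdot\Grad F &= \kb\Delta_x\Theta &&\mbox{in }\Omega, \label{ts2}\\
p_\vr\cR+p_\vt\Big(\cT-\avO\cT\Big) &= \rb F &&\mbox{in }\Omega, \label{ts3}
\end{align}
with $\vv|_{\partial B} = 0$ and $\cT|_{\partial\Omega} = \vt_B$. The latter condition is equivalent to $\Theta|_{\partial\Omega} = \vt_B-\frac\lambda{1-\lambda}\avO\Theta$. For $k=1$ this is the system of \cite{FF}. By a weak solution we mean a distributional one in the class
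\[
\vU\in L^\infty(0,T;L^2_h)\cap L^2(0,T;V), \qquad \cT-\vt_B\in L^\infty L^2\cap L^2(0,T;W^{1,2}_0(\Omega)).
\]
Its energy is
\[
E = \intO{\Big[\frac12\rb|\vU|^2+Q(\cR,\cT)\Big]}, \qquad Q(\cR,\cT) = \frac{p_\vr}{2\rb}\cR^2+\frac{\rb s_\vt}2\cT^2 .
\]
Finally, we put $\cR_\ep = (\vre-\rb)/\ep$ and $\cT_\ep = (\vte-\tb)/\ep$.

\begin{Theorem}[{\bf Singular limit for ill--prepared data}]\label{T1}
Assume \eqref{scal} and $\delta\to0$. Let $(\vre,\vte,\vue)$ be weak solutions of the NSF system in $(0,T)$ whose data satisfy \eqref{data}, \eqref{data2}. Then
\begin{equation}\label{c1}
\cR_\ep\to\cR \ \mbox{in } L^2L^{5/3}, \qquad \cT_\ep\to\cT \ \mbox{and}\ \vue\to\vU \ \mbox{in } L^2L^2 ,
\end{equation}
where $(\cR,\cT,\vU)$ is the unique weak solution of (TS) with
\begin{equation}\label{ts0}
\vU(0) = \vc P\vu_0, \qquad \Theta(0) = \cT_0-\frac\lambda{p_\vt}\big(p_\vr\cR_0+p_\vt\cT_0-\rb F\big).
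\end{equation}
Moreover, for every $\tau\in(0,T)$,
\begin{equation}\label{c2}
\begin{aligned}
\cR_\ep&\to\cR &&\mbox{in } L^\infty(\tau,T;L^{5/3}(\Omega)),\\
\cT_\ep&\to\cT &&\mbox{in } L^\infty(\tau,T;L^2(\Omega))\cap L^2(\tau,T;W^{1,2}(\Omega)),\\
\vue&\to\vU &&\mbox{in } L^2(\tau,T;W^{1,2}(\Omega;\R^3)),\\
\sqrt{\vre}\,\vue&\to\sqrt{\rb}\,\vU &&\mbox{in } L^\infty(\tau,T;L^2(\Omega;\R^3)),\\
E_\ep&\to E &&\mbox{in } L^\infty(\tau,T).
\end{aligned}
\end{equation}
One may take $\tau=0$ if
\begin{equation}\label{wp}
\vu_0\in L^2_h, \qquad \Grad(p_\vr\cR_0+p_\vt\cT_0-\rb F) = 0,
\end{equation}
and $E_\ep(0)\to\intO{[\frac12\rb|\vu_0|^2+Q(\cR_0,\cT_0)]}$.
\end{Theorem}

\begin{Remark}
The last assertion contains \cite[Theorem 3.1]{FF}, because the energies of bounded perturbations converging in $L^1$ do converge. The regularity and boundary compatibility of the data required there are not needed.

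The restriction $\tau>0$ cannot be dropped when \eqref{wp} fails. Indeed, $\vre$ and $\vre\vue$ attain their initial values weakly. So \eqref{c2} with $\tau=0$ forces $\cR_0 = \cR(0)$ and $\vu_0 = \vU(0)$. Then \eqref{ts3} and \eqref{ts0} give $\cT_0 = \cT(0)$, and \eqref{wp} follows.
\end{Remark}

Since Theorem \ref{T1} accepts all data of bounded energy, it can be iterated. This excludes a late onset of vertical convection.

\begin{Theorem}[{\bf Planar motion for all times}]\label{T2}
Assume \eqref{scal} and $\delta\to0$. Let $(\vre,\vte,\vue)$ be global in time weak solutions satisfying \eqref{data}. Then $\limsup_{\ep\to0}\esssup_{t>0}E_\ep(t)<\infty$, and for every $\tau>0$,
\begin{equation}\label{c3}
\esssup_{\tau<t<\infty}\Big[\big\|(\mathrm{Id}-\vc P)(\sqrt{\vre}\,\vue)(t)\big\|_2^2+\int_t^{t+1}\big(\|\partial_3\vue\|_2^2+\|\Grad u_{\ep,3}\|_2^2\big)\,\D t'\Big]\to0 .
\end{equation}
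If $\ep_n\to0$ and $t_n\to\infty$, then a subsequence of the solutions shifted by $t_n$ converges as in \eqref{c2}, on every bounded interval, to a solution of (TS) defined for all $t\in\R$ and having bounded energy.
\end{Theorem}

The remaining Rossby numbers are covered by the next statement.

\begin{Theorem}[{\bf Other rotation rates}]\label{T3}
{\rm (i)} Let $\delta\to\delta_0\in(0,\infty]$, so that $k=0$, and assume \eqref{data}. Then \eqref{c1} holds along a subsequence. The limit satisfies $\vU\in L^2(0,T;V)$ and $\cT|_{\partial\Omega} = \vt_B$, and it solves, in the sense of distributions, \eqref{ts2}, \eqref{ts3} and
\[
\Div\vU = 0,\qquad \rb\Big[\partial_t\vU+\Div(\vU\otimes\vU)+\frac2{\delta_0}\vc e_3\times\vU\Big]+\Grad\Pi = \mb\Delta_x\vU+\cR\Grad G .
\]
{\rm (ii)} If $\ep/\delta^2\to\infty$, then $\esssup_{(0,T)}E_\ep+\int_0^T\|\vue\|_{1,2}^2\dt\to\infty$ for any family of weak solutions.
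\end{Theorem}

Thus, at the present Mach and Froude numbers, no choice of the rotation rate or of the data produces the three--dimensional OB system with centrifugal buoyancy as a limit of solutions with bounded energy and dissipation.

\subsection{Solvability of the target system}

For a weak solution of (TS), define the entropy and its flux by
\begin{equation}\label{Sig}
\Sigma = \rb(s_\vr\cR+s_\vt\cT) = \frac{\rb c_p}{\tb}\Theta-\rb\alpha F, \qquad \vc j = \Sigma\vU-\frac{\kb}{\tb}\Grad\cT .
\end{equation}
The second form of $\Sigma$ follows from \eqref{ts3}. Equation \eqref{ts2} says $\partial_t\Sigma+\Div\vc j = 0$, and the condition on $\Theta(0)$ in \eqref{ts0} says $\Sigma(0) = \rb(s_\vr\cR_0+s_\vt\cT_0)$. We also set
\[
J = E-\intO{(\vt_B\Sigma+F\cR)}, \quad D = \mb\|\Grad\vU\|_2^2+\frac\kb\tb\|\Grad\cT\|_2^2, \quad W = -\intO{\vc j\cdot\Grad\vt_B}.
\]
Another consequence of \eqref{ts3} is that, for arbitrary $\cR'$ and $\cT'$,
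\begin{equation}\label{lin}
\Big(\frac{p_\vr}\rb\cR-F\Big)\cR'+\rb s_\vt\cT\cT' = \cT\,\rb(s_\vr\cR'+s_\vt\cT')+\frac{p_\vt}\rb\cR'\avO\cT .
\end{equation}

\begin{Proposition}[{\bf Weak solutions of the target system}]\label{P1}
A weak solution of (TS) is determined by $\vU(0)$ and $\Theta(0)$. It belongs to $C([0,T];L^2(\Omega))$ and satisfies
\begin{equation}\label{bal}
J(t)+\int_{t_0}^tD\,\D t' = J(t_0)+\int_{t_0}^tW\,\D t', \qquad 0\le t_0\le t\le T .
\end{equation}
There are constants $c,C_1>0$, independent of $T$ and of the solution, such that
\begin{equation}\label{absorb}
E(t)\le C_1\big(1+e^{-ct}E(0)\big).
\end{equation}
\end{Proposition}

Existence will be supplied by the limit process. Strong solutions, and an absorbing set when $c_p<2c_v$, were obtained in \cite{FGS}.

\begin{proof}
Let $w = \cT-\vt_B$ and $\mathcal Mw = w-\lambda\avO w$. The operator $\mathcal M$ is symmetric and positive definite on $L^2(\Omega)$. Denote by $|\cdot|_*$ the norm of $L^2(0,1;L^4(B))$. The inequalities of Ladyzhenskaya and H\"older on horizontal planes give
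\[
|g|_*^2\lesssim\|g\|_2\|g\|_{1,2}, \qquad \|\vU\|_4^2\lesssim\|\vU\|_2\|\Grad\vU\|_2, \qquad \|g\vU\|_2\le|g|_*\|\vU\|_4 .
\]
Hence $\cT\vU$ and $\vU\otimes\vU$ lie in $L^2L^2$, and $\partial_t\mathcal Mw\in L^2(0,T;W^{-1,2}(\Omega))$. We apply the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}, with the scalar product $(\mathcal M\,\cdot,\cdot)$ in the case of $w$. It shows that $\vU$ and $w$ are continuous in $L^2$ and may serve as test functions.

By \eqref{ts3}, $\intO{\cR\vU\cdot\Grad F} = -\rb\alpha\intO{\cT\vU\cdot\Grad F}$. Therefore $Y = \frac\rb2\|\vU\|_2^2+\frac{\rb c_p}{2\tb}(\mathcal Mw,w)$ satisfies
\begin{equation}\label{Y}
Y'+\mb\|\Grad\vU\|_2^2+\frac\kb\tb\intO{\Grad\cT\cdot\Grad w} = \intO{\vt_B\vU\cdot\Grad\Big(\frac{\rb c_p}\tb w-\rb\alpha F\Big)} .
\end{equation}
The right--hand side equals $-\intO{\Sigma\vU\cdot\Grad\vt_B}$, so $Y'+D = W$. Now regard $\cR$ and $\Sigma$ as affine functions of $w\in L^2(\Omega)$. Variations of $\cR$ have zero mean. By \eqref{lin} and \eqref{Sig}, the derivative of $J$ with respect to $w$ in a direction $w'$ is $\frac{\rb c_p}\tb(w,\mathcal Mw')$. Thus $J-Y$ is constant, which proves \eqref{bal}.

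Identity \eqref{Y} holds for any $C^2$ extension of the boundary temperature. Following Hopf's device, we choose one supported so close to $\partial\Omega$ that its $L^3$ norm is small. The term bounded by $\|\vt_B\|_3\|\vU\|_6\|\Grad w\|_2$ is then absorbed. We get $Y'+cY\le C$, and \eqref{absorb} follows.

For the difference $\vU = \vU_1-\vU_2$, $w = \cT_1-\cT_2$ of two solutions, the same testing produces nonlinear terms bounded by $\|\vU\|_4^2\|\Grad\vU_2\|_2+|\cT_2|_*\|\vU\|_4\|\Grad w\|_2$. Young's inequality gives $Y'\lesssim(1+\|\Grad\vU_2\|_2^2+|\cT_2|_*^4)Y$. The coefficient is integrable in time, so uniqueness follows.
\end{proof}

\section{Uniform bounds}\label{s:bounds}

In this section and in Sections \ref{ss:weak}--\ref{ss:dens} we assume only \eqref{scal} and \eqref{data}. Put
\[
\Sigma_\ep = \vre\frac{s(\vre,\vte)-\overline s}\ep, \qquad \Pi_\ep = \frac{p(\vre,\vte)-\pb}\ep-\rb F_\ep, \qquad \vc j_\ep = \Sigma_\ep\vue-\frac{\kappa(\vte)}{\vte}\Grad\cT_\ep ,
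\]
and let $\bS_\ep$ be the viscous stress. After an integration by parts, the pressure and potential terms in \eqref{mom} become
\begin{equation}\label{press}
\ep^{-1}\Pi_\ep\,\Div\bphi+\cR_\ep\Grad F_\ep\cdot\bphi .
\end{equation}

\subsection{Relative energy}

Fix $\ell\in(0,\tb/2)$ so small that
\begin{equation}\label{ell}
p(\rb/2,\tb+\ell)<\pb<p(2\rb,\tb-\ell),
\end{equation}
and let $K = [\rb/2,2\rb]\times[\tb-\ell,\tb+\ell]$. As in \cite{FN}, $[g]_\ess$ is $g$ multiplied by the indicator function of $\{(\vre,\vte)\in K\}$, and $[g]_\res = g-[g]_\ess$. We abbreviate $r_\ep = [\cR_\ep]_\ess$.

Gibbs' relation yields $\partial^2_\vr H(\vr,\tb) = \partial_\vr p(\vr,\tb)/\vr$ and $\partial_\vt H = \vr(\vt-\tb)\partial_\vt s$. Consequently,
\begin{equation}\label{coerc}
\begin{aligned}
\mathcal H &= A_1(\vr-\rb)^2+A_2(\vt-\tb)^2 &&\mbox{in } K,\\
\mathcal H&\approx1+\vr^{5/3}+\vt^4 &&\mbox{outside } K,
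\end{aligned}
\end{equation}
cf.\ \cite[Lemma 5.1]{FN}. Here $\approx$ denotes two--sided bounds. The functions $A_1,A_2$ are continuous and positive on $K$, and at $(\rb,\tb)$ they equal the coefficients of $Q$.

\subsection{Energy estimates}

Define
\[
J_\ep = E_\ep-\intO{(\vt_B\Sigma_\ep+F_\ep\cR_\ep)}, \quad D_\ep = \frac1{\ep^2}\intO{(\tb+\ep\vt_B)\sigma}, \quad W_\ep = -\intO{\vc j_\ep\cdot\Grad\vt_B}.
\]
Using \eqref{cont} with $\varphi = \psi$, $\psi\vt_B$ and $\psi F_\ep$, we find
\begin{equation}\label{A}
\ep^{-2}\mathcal A(\psi,\tb+\ep\vt_B) = \int_0^T\big[\psi'J_\ep+\psi(W_\ep-D_\ep)\big]\dt+\psi(0)J_\ep(0).
\end{equation}
Hence, for $t_0=0$ and for a.a.\ $t_0>0$, and for a.a.\ $t>t_0$,
\begin{equation}\label{bale}
J_\ep(t)+\int_{t_0}^tD_\ep\,\D t'\le J_\ep(t_0)+\int_{t_0}^tW_\ep\,\D t' .
\end{equation}

The resulting bounds are those of \cite{BFO,FF}. We derive them in order to check that only $E_\ep(0)$ enters. By \eqref{growth} and \eqref{coerc}, $\|\Sigma_\ep\|_1+\|\cR_\ep\|_1\lesssim E_\ep^{1/2}+\ep E_\ep$. Thus $\frac12E_\ep-C\le J_\ep\le2E_\ep+C$ for small $\ep$. We recall the Korn--Poincar\'e inequality
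\begin{equation}\label{korn}
\|\vu\|_{1,2}\lesssim\|\Ds^0\vu\|_2, \qquad \vu\in V ,
\end{equation}
which holds because $V$ contains no nonzero conformal Killing field, see \cite{Dain}. It gives
\[
\|\vue\|_{1,2}^2+\|\Grad\cT_\ep\|_2^2+\ep^{-2}\|\Grad\vte^{\beta/2}\|_2^2\lesssim D_\ep .
\]
Poincar\'e's inequality for $\vte^{\beta/2}-(\tb+\ep\vt_B)^{\beta/2}$ then shows that $\|[1+\vte^\beta]_\res\|_1\lesssim\ep^2(1+E_\ep+D_\ep)$.

Since $\beta>6$, we have $\vt^6\le\gamma\vt^\beta+C_\gamma$ for every $\gamma>0$. The Cauchy--Schwarz inequality and \eqref{growth} now bound all parts of $\vc j_\ep$:
\begin{align}
&\|[\Sigma_\ep]_\ess\vue\|_1+\ep^{-1}\|[\vre(1+\mathcal S)]_\res\vue\|_1\lesssim E_\ep, \nonumber\\
&\ep^{-1}\|[\vte^3]_\res\vue\|_1\lesssim D_\ep^{1/2}\big(\gamma(1+D_\ep)+C_\gamma E_\ep\big)^{1/2}, \nonumber\\
&\Big\|\Big[\frac{\kappa(\vte)}{\vte}\Big]_\ess\Grad\cT_\ep\Big\|_1\lesssim D_\ep^{1/2}, \qquad \Big\|\Big[\frac{\kappa(\vte)}{\vte}\Big]_\res\Grad\cT_\ep\Big\|_1\lesssim\ep(1+E_\ep+D_\ep). \label{heat}
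\end{align}
For small $\gamma$ and $\ep$ we get $|W_\ep|\le\frac12D_\ep+C(1+E_\ep)$. By Gr\"onwall's lemma,
\begin{equation}\label{UB}
\esssup_{(0,T)}E_\ep+\int_0^TD_\ep\dt\le C(T)\big(1+E_\ep(0)\big).
\end{equation}
Neither $C(T)$ nor the smallness of $\ep$ depends on the solution.

In particular, $\|[1+\vre^{5/3}+\vte^4]_\res\|_{L^\infty L^1}\lesssim\ep^2$, and the following families are bounded:
\begin{equation}\label{list}
\begin{gathered}
\vue,\ \cT_\ep \mbox{ in } L^2(0,T;W^{1,2}(\Omega)); \qquad \sqrt{\vre}\,\vue,\ r_\ep,\ \cT_\ep \mbox{ in } L^\infty L^2; \\
\cR_\ep \mbox{ in } L^\infty L^{5/3}; \qquad \Sigma_\ep \mbox{ in } L^\infty L^{4/3}; \qquad \Pi_\ep \mbox{ in } L^\infty L^1; \qquad \vc j_\ep \mbox{ in } L^1L^1;\\
\vre\vue \mbox{ in } L^\infty L^{5/4}; \qquad \vre\vue\otimes\vue \mbox{ in } L^\infty L^1\cap L^1L^{15/14}; \qquad \bS_\ep \mbox{ in } L^2L^{4/3}.
\end{gathered}
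\end{equation}
The first order Taylor remainder of a function in $C^1(K)$, at distance $y$ from $(\rb,\tb)$, is at most $\gamma y+C_\gamma y^2$ for every $\gamma>0$. Therefore
\begin{equation}\label{taylor}
\cR_\ep-r_\ep,\quad \Pi_\ep-(p_\vr r_\ep+p_\vt\cT_\ep-\rb F),\quad \Sigma_\ep-\rb(s_\vr r_\ep+s_\vt\cT_\ep)\ \to\ 0 \quad\mbox{in } L^\infty L^1 .
\end{equation}
The same holds in $L^1(\Omega)$ for the initial data.

\subsection{Entropy production}

Ill--prepared data require an entropy \emph{equation}. In \cite{FF24} the control of its defect is built into the definition of solutions. Here we deduce it from the freedom in the choice of $\widetilde\vt$.

Let $\chi\in C_c^\infty(\Omega)$ and $\psi\in C^1_c[0,T)$ take values in $[0,1]$, with $\psi$ nonincreasing. The function $\widetilde\vt = \tb+\ep\vt_B-\frac12\tb\chi$ is admissible in \eqref{ball}. By \eqref{A} and \eqref{UB},
\[
\tfrac12\tb\,\mathcal N(\psi\chi)\le\mathcal A(\psi,\tb+\ep\vt_B)\lesssim\ep^2 .
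\]
Since $\mathcal N$ is a positive functional on $C^1_c([0,T)\times\Omega)$, we get $|\mathcal N(\varphi)|\lesssim\ep^2\sup|\varphi|$ on that space. Moreover, $\|\sigma\|_{L^1L^1}\lesssim\ep^2$. Subtracting $\overline s$ times \eqref{cont} and dividing by $\ep$, we obtain
\begin{equation}\label{ent}
\Big|\intQ{\big[\Sigma_\ep\partial_t\varphi+\vc j_\ep\cdot\Grad\varphi\big]}+\intO{(\Sigma_\ep\varphi)(0)}\Big|\lesssim\ep\sup|\varphi|
\end{equation}
for all $\varphi\in C^1_c([0,T)\times\Omega)$.

\section{Asymptotic limit}\label{s:limit}

\subsection{Weak convergence}\label{ss:weak}

Along a sequence $\ep\to0$, we have $\vue\to\vU$ and $\cT_\ep\to\cT$ weakly in $L^2(0,T;W^{1,2}(\Omega))$, and $r_\ep\to\cR$ weakly-(*) in $L^\infty L^2$. For the moment these letters denote just the weak limits. They satisfy $\vU\in L^2(0,T;V)$, $\cT|_{\partial\Omega} = \vt_B$ and $\intO\cR = 0$.

Equation \eqref{cont} gives $\Div\vU = 0$. Multiplying \eqref{mom} by $\ep$ and using \eqref{press}, \eqref{taylor}, we get $\Grad(p_\vr\cR+p_\vt\cT-\rb F) = 0$. Since $\cR$ and $F$ have zero mean, this is \eqref{ts3}.

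\subsubsection{Target velocity profile}

For $a_1=0$ the next lemma is the Taylor--Proudman theorem. For $a_1\ne0$ it excludes inertial waves that stick to the lateral wall. In this lemma and in Section \ref{ss:waves}, functions may be complex valued.

\begin{Lemma}\label{L1}
Let $(a_1,a_2)\in\R^2\setminus\{0\}$. Let $\vu\in V$ be solenoidal, and suppose that
\[
\intO{(ia_1\vu+a_2\vc e_3\times\vu)\cdot\bphi} = 0 \quad\mbox{for all solenoidal } \bphi\in C_c^\infty(\Omega;\R^3).
\]
Then $\vu\in L^2_h$.
\end{Lemma}

\begin{proof}
By de Rham's theorem, $ia_1\vu+a_2\vc e_3\times\vu+\Grad q = 0$ for some $q\in W^{1,2}(\Omega)$. For $m\in\{\pi,2\pi,\dots\}$, set
\[
\vv_m = \langle(u_1,u_2)\cos(mx_3)\rangle, \qquad w_m = \langle u_3\sin(mx_3)\rangle, \qquad q_m = \langle q\cos(mx_3)\rangle .
\]
Since $u_3$ vanishes on the plates, these functions satisfy
\[
ia_1\vv_m+a_2\vv_m^\perp+\nabla_hq_m = 0, \qquad ia_1w_m = mq_m, \qquad \Divh\vv_m+mw_m = 0 \quad\mbox{in } B,
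\]
where $\vv^\perp = (-v_2,v_1)$. The lateral condition gives $\vv_m,w_m\in W^{1,2}_0(B)$. The second equation then shows that \emph{also} $q_m\in W^{1,2}_0(B)$. Hence the extensions by zero solve the same system in $\R^2$.

Taking the Fourier transform and eliminating $w_m$ and $q_m$, we obtain
\[
ia_1\big(\widehat\vv_m+m^{-2}(\xi\cdot\widehat\vv_m)\xi\big)+a_2\widehat\vv_m^\perp = 0 .
\]
The determinant of this system is $a_2^2-a_1^2(1+|\xi|^2/m^2)$, which is nonzero for a.a.\ $\xi$. So $\vv_m = 0$ and $w_m = 0$ for all $m$. Thus $\vu = (\vv(\vc x_h),0)$ with a solenoidal $\vv\in W^{1,2}_0(B)$, and such fields belong to $L^2_h$.
\end{proof}

We shall also use an observation from \cite{FF}. For $\bphi\in\mathcal D_h$, the field $\vc e_3\times\bphi$, extended by zero, is irrotational in $\R^2$. Hence there is $\Phi\in C^\infty(\R^2)$ such that
\begin{equation}\label{stream}
(\vc e_3\times\vc m)\cdot\bphi = \vc m\cdot\Grad\Phi \quad\mbox{for every vector } \vc m .
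\end{equation}

\subsection{Damping of acoustic and inertial waves}\label{ss:waves}

Let $X$ and $X_0$ be the duals of $W^{3,2}(\Omega)$ and $W^{3,2}_0(\Omega)$, with duality denoted by $\langle\cdot\,;\cdot\rangle$. These are Hilbert spaces. Since $W^{3,2}(\Omega)\subset C^1(\overline\Omega)$, they contain $L^1(\Omega)$.

\begin{Lemma}[{\bf High frequency estimate}]\label{L2}
For every $\gamma>0$ there is $n\in\mathbb N$ with the following property. Let $\ep\le1/n$ and $\omega\in\R$, $|\omega|\ge n$. Let $\vu\in V$, $w\in W^{1,2}_0(\Omega)$, $r\in L^2(\Omega)$, and let $R,\Pi\in X$ and $\vc m,\vc f\in X^3$ satisfy
\begin{align}
i\ep\omega\langle R;\varphi\rangle &= \langle\vc m;\Grad\varphi\rangle, \label{f1}\\
i\omega\langle\vc m;\bphi\rangle+\frac2\delta\langle\vc e_3\times\vc m;\bphi\rangle-\frac1\ep\langle\Pi;\Div\bphi\rangle &= \langle\vc f;\bphi\rangle \label{f2}
\end{align}
for all $\varphi\in C^\infty(\overline\Omega)$ and $\bphi\in C^\infty(\overline\Omega;\R^3)\cap V$. Then
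\begin{multline}\label{f3}
\|\vu\|_2+\|w\|_2\le\gamma\Big(\|\vu\|_{1,2}+\|w\|_{1,2}+\|r\|_2+\|\vc f\|_X\Big)\\
+n\Big(\|R-r\|_X+\|\vc m-\rb\vu\|_X+\|\Pi-p_\vr r-p_\vt w\|_X+\|s_\vr r+s_\vt w\|_{X_0}\Big).
\end{multline}
\end{Lemma}

\begin{proof}
Suppose that, for some $\gamma$, there is a counterexample for every $n$. Normalize it by $\|\vu_n\|_2+\|w_n\|_2 = 1$. The first bracket in \eqref{f3} is then at most $1/\gamma$, and the second is at most $1/n$. Along a subsequence, $\vu_n\to\vu\in V$ and $w_n\to w\in W^{1,2}_0(\Omega)$ strongly in $L^2$, so that
\begin{equation}\label{one}
\|\vu\|_2+\|w\|_2 = 1 .
\end{equation}
Also $r_n\to r$ weakly in $L^2$, with $s_\vr r+s_\vt w = 0$. Put $\nu = -s_\vt/s_\vr>0$ and $\nu' = p_\vr\nu+p_\vt>0$. Then
\[
R_n\to\nu w, \qquad \Pi_n\to\nu'w, \qquad \vc m_n\to\rb\vu \qquad\mbox{weakly in } X .
\]
We may assume that $\ep_n\omega_n\to\omega_*\in[-\infty,\infty]$. Recall that $\ep_n/\delta_n\to0$.

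\medskip\noindent$\bullet$ Let $|\omega_*| = \infty$. Then $\delta_n|\omega_n|\to\infty$ as well. Dividing \eqref{f1} by $\ep_n\omega_n$ and \eqref{f2} by $\omega_n$, we get $w = 0$ and $\vu = 0$.

\medskip\noindent$\bullet$ Let $\omega_*$ be finite. Passing to the limit in \eqref{f1}, and in \eqref{f2} multiplied by $\ep_n$, we get
\begin{equation}\label{ac}
i\omega_*\nu\intO{w\varphi} = \rb\intO{\vu\cdot\Grad\varphi}, \qquad i\omega_*\rb\vu+\nu'\Grad w = 0 .
\end{equation}
Hence $\nu'\intO{\Grad w\cdot\Grad\varphi} = \omega_*^2\nu\intO{w\varphi}$ for all $\varphi\in C^\infty(\overline\Omega)$. As $w\in W^{1,2}_0(\Omega)$, its extension by zero solves $-\nu'\Delta_xw = \omega_*^2\nu w$ in $\R^3$. The Fourier transform shows that $w = 0$. If $\omega_*\ne0$, then \eqref{ac} gives $\vu = 0$.

\medskip\noindent$\bullet$ It remains to show that $\vu=0$ when $\omega_* = 0$. In that case $\Div\vu = 0$ by \eqref{ac}. We may assume that
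\[
\frac{(\omega_n,\,2/\delta_n)}{|\omega_n|+2/\delta_n}\to(a_1,a_2)\ne0 .
\]
Take a solenoidal $\bphi\in C_c^\infty(\Omega;\R^3)$ in \eqref{f2} and divide by $|\omega_n|+2/\delta_n$. In the limit we obtain the hypothesis of Lemma \ref{L1}, so $\vu\in L^2_h$. Now take $\bphi\in\mathcal D_h$. By \eqref{stream} and \eqref{f1}, equation \eqref{f2} becomes
\[
\langle\vc m_n;\bphi\rangle+\frac{2\ep_n}{\delta_n}\langle R_n;\Phi\rangle = \frac1{i\omega_n}\langle\vc f_n;\bphi\rangle .
\]
Thus $\vu$ is also orthogonal to $L^2_h$, and $\vu = 0$.

\medskip
In each case we have contradicted \eqref{one}.
\end{proof}

\begin{Proposition}\label{P2}
We have $\vue\to\vU$, $\sqrt{\vre}\,\vue\to\sqrt\rb\,\vU$ and $\cT_\ep\to\cT$ strongly in $L^2L^2$.
\end{Proposition}

\begin{proof}
Fix $\psi\in C_c^\infty(0,T)$, and write $\widehat g(\omega) = \int e^{-i\omega t}\psi(t)g(t)\dt$. Let $w_\ep = \cT_\ep-\vt_B$. By \eqref{cont}, \eqref{mom} and \eqref{press}, equations \eqref{f1} and \eqref{f2} hold with
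\begin{gather*}
\vc m = \widehat{\vre\vue}, \qquad \Pi = \widehat\Pi_\ep, \qquad R = \widehat\cR_\ep-\frac1{i\omega}\int e^{-i\omega t}\psi'\cR_\ep\dt,\\
\langle\vc f;\bphi\rangle = \intQ{e^{-i\omega t}\Big[\psi'\vre\vue\cdot\bphi+\psi(\vre\vue\otimes\vue-\bS_\ep):\Grad\bphi+\psi\cR_\ep\Grad F_\ep\cdot\bphi\Big]} .
\end{gather*}
We apply Lemma \ref{L2} with $\vu = \widehat\vu_\ep$, $w = \widehat w_\ep$ and $r = \widehat r_\ep$.

By \eqref{list} and Plancherel's theorem, the first bracket in \eqref{f3} is bounded in $L^2(\D\omega)$. To estimate the second, we use \eqref{taylor} and three further facts:
\begin{itemize}
\item $\vre\vue-\rb\vue = \ep\cR_\ep\vue\to0$ in $L^2L^{6/5}$;
\item $\|\widehat\Sigma_\ep\|_{X_0}\lesssim1/|\omega|$, by \eqref{ent} with the test function $e^{-i\omega t}\psi(t)\varphi(x)$;
\item $\widehat F$, $\widehat\vt_B$ and $R-\widehat\cR_\ep$ are $O(1/|\omega|)$ in $X$.
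\end{itemize}
Hence the second bracket is at most $h_\ep(\omega)+C/|\omega|$, where $h_\ep\to0$ in $L^2(\R)$. For $N\ge n = n(\gamma)$ we conclude that
\[
\limsup_{\ep\to0}\int_{|\omega|>N}\big(\|\widehat\vu_\ep\|_2^2+\|\widehat w_\ep\|_2^2\big)\,\D\omega\lesssim\gamma^2+\frac{n^2}N .
\]
The right--hand side is made arbitrarily small by choosing first $\gamma$ and then $N$. For fixed $N$, the parts of $\psi\vue$ and $\psi w_\ep$ with frequencies $|\omega|\le N$ are bounded in $W^{1,2}(\R\times\Omega)$. By Rellich's theorem, $\psi\vue$ and $\psi w_\ep$ are therefore precompact in $L^2L^2$.

The cut--off $\psi$ can be removed, because $\|\cT_\ep\|_2\lesssim1$ and
\[
\rb\|\vue\|_2^2\le\intO{(\vre+\ep|\cR_\ep|)|\vue|^2}\lesssim1+\ep\|\vue\|_{1,2}^2 .
\]
Finally, $|\sqrt{\vre}-\sqrt\rb|^2\le\ep|\cR_\ep|$, so that $(\sqrt{\vre}-\sqrt\rb)\vue\to0$ in $L^2L^2$.
\end{proof}

In particular, $\vU\in L^\infty L^2$, $\vre\vue\to\rb\vU$ in $L^2L^{6/5}$, and, by interpolation, $\vue\to\vU$ in $L^2L^4$. By \eqref{taylor}, $\Sigma_\ep\to\Sigma$ weakly-(*) in $L^\infty L^{4/3}$, with $\Sigma$ as in \eqref{Sig}. Also $\vte\to\tb$ in $L^\infty L^4$. Together with \eqref{heat}, this gives
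\begin{equation}\label{flux}
\vre\vue\otimes\vue\to\rb\vU\otimes\vU, \qquad \bS_\ep\to2\mb\Ds\vU, \qquad \vc j_\ep\to\vc j \qquad\mbox{weakly in } L^1((0,T)\times\Omega).
\end{equation}

\subsection{Strong convergence of the density}\label{ss:dens}

Energy could still be stored in oscillations or concentrations of the density. To exclude this we need the renormalized equation of continuity. It is not part of Definition \ref{def}, and the DiPerna--Lions theory \cite{DL} would require $\vr\in L^2$. We use the sign of $\vr$ instead. That positivity allows one to go beyond the DiPerna--Lions range was shown, for the question of uniqueness, by Bru\`e, Colombo and De Lellis \cite{BCD}.

\begin{Lemma}\label{L3}
Let $0\le\vr\in L^\infty L^{5/3}$ and $\vu\in L^2(0,T;V)$ satisfy \eqref{cont}. Let $b\in C^1[0,\infty)$ be constant for large arguments. Then, for all $\varphi\in C^1_c((0,T)\times\overline\Omega)$,
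\[
\intQ{\Big[b(\vr)\partial_t\varphi+b(\vr)\vu\cdot\Grad\varphi-\big(\vr b'(\vr)-b(\vr)\big)\Div\vu\,\varphi\Big]} = 0 .
\]
\end{Lemma}

\begin{proof}
Extend $\vr$ and $\vu$ by zero for $\vc x_h\notin B$. Then extend $\vr,u_1,u_2$ as even, and $u_3$ as odd, $2$--periodic functions of $x_3$. The equation of continuity holds on $\R^2\times(\R/2\mathbb Z)$, and $\Grad\vu$ remains square integrable.

Let $\zeta = c\exp(-1/(1-|x|^2))$ be the standard mollifier on the unit ball. It satisfies $|\nabla\zeta|\lesssim\zeta^{7/12}$. With $\vr^h = \zeta_h*\vr$, we have $\partial_t\vr^h+\Div(\vr^h\vu) = C_h[\vu]$, where
\[
C_h[\vc w](x) = \vr^h\Div\vc w(x)+\int\vr(y)\big(\vc w(x)-\vc w(y)\big)\cdot\nabla\zeta_h(x-y)\,\D y .
\]
Write $\vr = \vr^{7/12}\vr^{5/12}$ and apply H\"older's inequality with $\frac7{12}+\frac14+\frac16 = 1$. With averages taken over $|y-x|<h$, we get
\[
|C_h[\vc w]|\lesssim\vr^h|\Div\vc w|+(\vr^h)^{7/12}\Big(\fint\vr^{5/3}\Big)^{1/4}\Lambda_h, \qquad \Lambda_h = \frac1h\Big(\fint|\vc w(x)-\vc w(y)|^6\,\D y\Big)^{1/6}.
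\]
The Sobolev--Poincar\'e inequality gives $\Lambda_h\lesssim(\fint|\Grad\vc w|^2)^{1/2}+h^{-1}|\vc w(x)-\fint\vc w|$. Hence $\|\Lambda_h\|_{L^2}\lesssim\|\Grad\vc w\|_{L^2}$.

Now $\vr^h$ is bounded wherever $b'(\vr^h)\ne0$. Moreover, $(\fint\vr^{5/3})^{1/4}$ is bounded in $L^\infty_tL^4_x$ and has bounded support. It follows that
\[
\|b'(\vr^h)C_h[\vc w]\|_{L^1_{t,x}}\lesssim\|\Grad\vc w\|_{L^2_{t,x}} \quad\mbox{uniformly in } h\in(0,1) .
\]
For smooth $\vc w$, Friedrichs' lemma gives $C_h[\vc w]\to0$ in $L^1$. By linearity and density, $b'(\vr^h)C_h[\vu]\to0$ in $L^1$.

We multiply the equation for $\vr^h$ by $b'(\vr^h)$ and let $h\to0$. This yields the renormalized equation on the extended domain. Testing it with an even, Lipschitz extension of $\varphi$ proves the lemma.
\end{proof}

We use the Bogovskii operator $\cB$ of the Lipschitz domain $\Omega$, see \cite{GHH} and \cite[Chapter 11]{FN}. It is a linear right inverse of $\Div$ on functions of zero mean, and it maps such functions in $C_c^\infty(\Omega)$ to $C_c^\infty(\Omega;\R^3)$. For $1<q<\infty$ it is bounded from $L^q$ to $W^{1,q}_0$. It also extends to a bounded map from the functionals in $(W^{1,q'}(\Omega))^*$ that vanish on constants to $L^q$.

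Define
\[
d_\ep(t) = \|\sqrt{\vre}\,\vue-\sqrt\rb\,\vU\|_2^2+\|r_\ep-\cR\|_2^2+\|[\cT_\ep]_\ess-\cT\|_2^2+\frac1{\ep^2}\big\|[1+\vre^{5/3}+\vte^4]_\res\big\|_1 .
\]
By \eqref{UB}, $d_\ep$ is bounded in $L^\infty(0,T)$.

\begin{Proposition}\label{P3}
We have $\int_0^Td_\ep\dt\to0$. In particular, \eqref{c1} holds.
\end{Proposition}

\begin{proof}
We adapt the pressure estimates of the existence theory, cf.\ \cite[Chapter 2]{FN}. Choose a smooth nondecreasing $b$ such that $b(z) = z-\rb$ for $z\le2\rb$ and $b$ is constant for $z\ge3\rb$. Since $\intO{(\vre-\rb)} = 0$, we have
\begin{equation}\label{b}
\|b(\vre)\|_{L^\infty L^q}\lesssim\ep^{2/q}\quad(2\le q<\infty), \qquad \Big|\avO{b(\vre)}\Big|\lesssim\ep^2 .
\end{equation}
For $0\le\psi\in C_c^\infty(0,T)$, we test \eqref{mom} with $\psi\bphi_\ep$, where $\bphi_\ep = \cB[b(\vre)-\avO{b(\vre)}]$. By Lemma \ref{L3},
\[
\partial_t\bphi_\ep = -\cB\big[\Div(b(\vre)\vue)\big]-\cB\Big[g_\ep-\avO{g_\ep}\Big], \qquad g_\ep = \big(\vre b'(\vre)-b(\vre)\big)\Div\vue .
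\]
Here $\Div(b\vue)$ stands for the functional $\varphi\mapsto-\intO{b\vue\cdot\Grad\varphi}$.

This test function is justified by mollifying the argument of $\cB$ in time, and then approximating it in space by uniformly bounded $C_c^\infty$ functions of zero mean. The divergences stay bounded and converge in measure, which suffices for the pressure term. The other terms converge by \eqref{list}, because $\Grad\bphi_\ep\in L^\infty L^{15}$ and $\partial_t\bphi_\ep\in L^2L^5$.

\medskip\noindent$\bullet$ All terms other than the one with $\Pi_\ep$ tend to zero. Indeed, \eqref{b} gives
\[
\|\bphi_\ep\|_{L^\infty L^6}\lesssim\ep, \qquad \|\Grad\bphi_\ep\|_{L^\infty L^{15}}\to0, \qquad \|b(\vre)\vue\|_{L^2L^5}\le\|b(\vre)\|_{L^\infty L^{30}}\|\vue\|_{L^2L^6}\to0 .
\]
In view of \eqref{list} and $\ep/\delta\to0$, this leaves only the term with $g_\ep$. The factor $\vre b'(\vre)-b(\vre)$ is bounded and tends to $\rb$ in measure, so $g_\ep\to\rb\,\Div\vU = 0$ weakly in $L^2L^2$. Thus $\cB[g_\ep-\avO{g_\ep}]\to0$ weakly in $L^2L^6$. It is multiplied by $\vre\vue$, which converges \emph{strongly} in $L^2L^{6/5}$. Using the second bound in \eqref{b}, we conclude that
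\begin{equation}\label{pb}
\frac1\ep\intQ{\psi\,\Pi_\ep b(\vre)}\to0 .
\end{equation}

\medskip\noindent$\bullet$ On the essential set, $b(\vre) = \ep r_\ep$ and $\Pi_\ep = p_{1,\ep}r_\ep+p_{2,\ep}\cT_\ep-\rb F_\ep$. The coefficients are averages of $\partial_\vr p$ and $\partial_\vt p$ along a segment in $K$. We extend them by $p_\vr$ and $p_\vt$ to the residual set. They lie between positive constants and converge to $p_\vr$, $p_\vt$ in measure.

Write $r_\ep^2 = (r_\ep-\cR)^2+2r_\ep\cR-\cR^2$ and use the strong convergence of $\cT_\ep$. The essential part of \eqref{pb} equals
\[
\intQ{\psi\,p_{1,\ep}(r_\ep-\cR)^2}+\intQ{\psi(p_\vr\cR+p_\vt\cT-\rb F)\cR}+o(1).
\]
The second integral vanishes by \eqref{ts3}, since $\cR$ has zero mean.

\medskip\noindent$\bullet$ On the residual set, the term with $F_\ep$ contributes $O(\ep)$. By \eqref{growth}, \eqref{ell} and the monotonicity of $p$,
\[
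(p-\pb)\,b(\vr)\ge c(1+\vr^{5/3}+\vt^4)-C(1+\vt^4)\mathbf 1_{|\vt-\tb|>\ell} \quad\mbox{outside } K .
\]
The negative term is harmless, because
\[
\frac1{\ep^2}\int_{|\vte-\tb|>\ell}(1+\vte^4)\dx\lesssim\min\big\{1,\ep^4\|\cT_\ep\|_6^6\big\}\le\ep^{4/3}\|\cT_\ep\|_6^2\to0 \quad\mbox{in } L^1(0,T).
\]

\medskip
Hence \eqref{pb} controls the second and the fourth term of $d_\ep$. The other two are controlled by Proposition \ref{P2}. So $\int_0^T\psi d_\ep\dt\to0$, and we may let $\psi\nearrow1$ because $d_\ep$ is bounded. Finally, $\|[\cR_\ep]_\res\|_{L^\infty L^{5/3}}\lesssim\ep^{1/5}$, which gives \eqref{c1}.
\end{proof}

\subsection{Strong convergence to the target system}

We now prove Theorem \ref{T1}. Thus $\delta\to0$ and \eqref{data2} holds. Below, $o(1)$ denotes quantities that tend to zero uniformly in the time variables, outside a null set. We use repeatedly that weak convergence in $L^1(0,T)$ implies uniform convergence of primitives.

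\subsubsection{Identification of the limit}

Multiply \eqref{mom} by $\delta$ and take solenoidal test functions. In the limit, Lemma \ref{L1} with $(a_1,a_2) = (0,1)$ shows that $\vU(t)\in L^2_h$ for a.a.\ $t$. For $\bphi\in\mathcal D_h$, relations \eqref{cont}, \eqref{mom} and \eqref{stream} give
\[
\Big[\intO{\Big(\vre\vue\cdot\bphi+\frac{2\ep}\delta\cR_\ep\Phi\Big)}\Big]_0^t = \int_0^t\intO{\big[(\vre\vue\otimes\vue-\bS_\ep):\Grad\bphi+\cR_\ep\Grad F_\ep\cdot\bphi\big]}\,\D t' .
\]
For $\varphi\in C_c^\infty(\Omega)$, estimate \eqref{ent} gives
\[
\Big[\intO{\Sigma_\ep\varphi}\Big]_0^t = \int_0^t\intO{\vc j_\ep\cdot\Grad\varphi}\,\D t'+O(\ep).
\]
By \eqref{data2} and \eqref{taylor}, $\Sigma_\ep(0)\to\rb(s_\vr\cR_0+s_\vt\cT_0)$ weakly in $L^1(\Omega)$. Passing to the limit by means of \eqref{flux}, we obtain \eqref{ts1}, \eqref{ts2} and \eqref{ts0}.

Thus $(\cR,\cT,\vU)$ is a weak solution of (TS). It is unique by Proposition \ref{P1}, so the subsequence extracted in Section \ref{ss:weak} was not needed. The two identities also show that
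\begin{equation}\label{slow}
\intO{(\vre\vue-\rb\vU)(t)\cdot\bphi} = o(1), \qquad \intO{(\Sigma_\ep-\Sigma)(t)\,\varphi} = o(1).
\end{equation}

\subsubsection{Estimates based on the energy balance}

\noindent$\bullet$ We first show that $J_\ep-J$ measures the distance to the limit:
\begin{equation}\label{JJ}
c\,d_\ep(t)+o(1)\le J_\ep(t)-J(t)\le C\,d_\ep(t)+o(1).
\end{equation}
Let $A_{i,\ep}$ equal $A_i(\vre,\vte)$ on the essential set and $A_i(\rb,\tb)$ elsewhere, see \eqref{coerc}. These functions lie between positive constants, and they tend to $A_i(\rb,\tb)$ in $L^\infty L^2$. By Proposition \ref{P1}, the range of $t\mapsto(\cR,\cT,\vU)(t)$ is compact in $L^2(\Omega)$. Consequently,
\[
\|(A_{1,\ep}-A_1(\rb,\tb))\cR\|_2+\|(A_{2,\ep}-A_2(\rb,\tb))\cT\|_2 = o(1).
\]
Expanding the squares in $E_\ep$, we get
\begin{equation}\label{EE}
E_\ep-E = \widetilde d_\ep+\intO{\Big[\vU\cdot(\sqrt{\rb\vre}\,\vue-\rb\vU)+\frac{p_\vr}\rb\cR(r_\ep-\cR)+\rb s_\vt\cT([\cT_\ep]_\ess-\cT)\Big]}+o(1),
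\end{equation}
where
\[
\widetilde d_\ep = \intO{\Big[\frac12|\sqrt{\vre}\,\vue-\sqrt\rb\,\vU|^2+A_{1,\ep}(r_\ep-\cR)^2+A_{2,\ep}([\cT_\ep]_\ess-\cT)^2+\frac{[\mathcal H]_\res}{\ep^2}\Big]}\approx d_\ep .
\]
Put $\Sigma'_\ep = \rb(s_\vr r_\ep+s_\vt[\cT_\ep]_\ess)$. Using \eqref{lin}, \eqref{taylor} and $\intO{(r_\ep-\cR)} = o(1)$, we deduce that
\[
J_\ep-J = \widetilde d_\ep+\intO{\vU\cdot(\sqrt{\rb\vre}\,\vue-\rb\vU)}+\intO{(\cT-\vt_B)(\Sigma'_\ep-\Sigma)}+o(1).
\]
The functions $\sqrt{\rb\vre}\,\vue$ and $\Sigma'_\ep$ are bounded in $L^\infty L^2$. They differ from $\vre\vue$ and $\Sigma_\ep$ by $o(1)$ in $L^1(\Omega)$. Hence they satisfy \eqref{slow} uniformly for $\bphi$ in compact subsets of $L^2_h$ and $\varphi$ in compact subsets of $L^2(\Omega)$. The two integrals are therefore $o(1)$, and \eqref{JJ} follows.

\medskip\noindent$\bullet$ Next we compare the dissipation rates. Let
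\[
\mu_\ep = \min\Big\{\mb,\ (\tb+\ep\vt_B)\frac{\mu(\vte)}{\vte}\Big\}, \qquad \kappa_\ep = \min\Big\{\frac\kb\tb,\ (\tb+\ep\vt_B)\frac{\kappa(\vte)}{\vte^2}\Big\}.
\]
These functions lie between positive constants, and they tend to $\mb$ and $\kb/\tb$ in measure. We have
\[
D_\ep\ge\intO{\big(2\mu_\ep|\Ds^0\vue|^2+\kappa_\ep|\Grad\cT_\ep|^2\big)} .
\]
Expand the squares about $\Ds^0\vU$ and $\Grad\cT$. The terms that are at most linear in the differences converge to $D$ weakly in $L^1(0,T)$, since $2\|\Ds^0\vU\|_2^2 = \|\Grad\vU\|_2^2$. By \eqref{korn} and Poincar\'e's inequality,
\[
\int_{t_0}^t(D_\ep-D)\,\D t'\ge c\int_{t_0}^t\big(\|\vue-\vU\|_{1,2}^2+\|\cT_\ep-\cT\|_{1,2}^2\big)\,\D t'+o(1).
\]

\medskip\noindent$\bullet$ By \eqref{flux}, $\int_{t_0}^t(W_\ep-W)\,\D t' = o(1)$. We subtract the equality \eqref{bal} from the inequality \eqref{bale}. For $t_0=0$ and for a.a.\ $t_0>0$, we obtain
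\begin{equation}\label{final}
\esssup_{(t_0,T)}d_\ep+\int_{t_0}^T\big(\|\vue-\vU\|_{1,2}^2+\|\cT_\ep-\cT\|_{1,2}^2\big)\dt\lesssim|J_\ep(t_0)-J(t_0)|+o(1).
\end{equation}
Now average over $t_0\in(0,\tau)$ and use \eqref{JJ}. The left--hand side of \eqref{final}, taken at $t_0 = \tau$, is then bounded by
\[
\frac C\tau\int_0^\tau d_\ep\dt+o(1),
\]
which tends to zero by Proposition \ref{P3}. This proves \eqref{c2}. Indeed, $\|[\cT_\ep]_\res\|_2^2\lesssim d_\ep$, and \eqref{EE} gives $|E_\ep-E|\lesssim d_\ep+d_\ep^{1/2}+o(1)$.

Finally, suppose that \eqref{wp} holds. Then \eqref{ts0} gives $(\cR,\cT,\vU)(0) = (\cR_0,\cT_0,\vu_0)$. If the initial energies converge as assumed, then $J_\ep(0)\to J(0)$, and we use \eqref{final} with $t_0=0$. Theorem \ref{T1} is proved. \qed

\subsection{Large times}

We prove Theorem \ref{T2}. Fix $M\ge C_1+2$ such that $E_\ep(0)\le M$, with $C_1$ from \eqref{absorb}. For any family of data obeying this bound, the limit solution satisfies $E(0)\le C_2(1+M)$, by \eqref{ts0}. Choose $L$ such that $C_1C_2(1+M)e^{-cL}\le1$. Then $E(t)\le M-1$ for $t\ge L$.

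We claim that, for all sufficiently small $\ep$, \emph{every} weak solution in $(0,2L)$ with mean density $\rb$ and $E_\ep(0)\le M$ satisfies
\[
E_\ep(t)\le M \quad\mbox{for a.a. } t\in(L,2L).
\]
Otherwise there is a sequence of counterexamples with $\ep\to0$, and a subsequence of it satisfies \eqref{data2}. This contradicts the last line of \eqref{c2}.

By the claim, we can restart the solution successively at times whose gaps lie in $(L,2L)$ and at which $E_\ep\le M$. Estimate \eqref{UB} then gives $E_\ep(t)\le C(2L)(1+M)$ for a.a.\ $t>0$.

Suppose that \eqref{c3} fails. Then there are $\ep_n\to0$ and $t_n\ge\tau$ such that the essential supremum over $(t_n,t_n+1)$ stays away from zero. Restart the $n$-th solution at a time in $(t_n-\tau,t_n-\tau/2)$ at which the above energy bound holds. Theorem \ref{T1} applies to a subsequence, with $T = \tau+2$ and with $\tau/2$ in place of $\tau$. Since the limit velocity takes values in $L^2_h$, \eqref{c2} gives a contradiction.

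Lastly, let $t_n\to\infty$ and $N\in\mathbb N$. For a.a.\ $t_*\in(N+1,N+2)$, all solutions with large $n$ can be restarted at $t_n-t_*$ with bounded energy. Theorem \ref{T1} gives a subsequence whose shifts by $t_n$ converge on $(-N,N)$. A diagonal argument completes the proof. \qed

\subsection{Other rotation rates}

We prove Theorem \ref{T3}. In case (i), condition \eqref{scal} holds with $k=0$. Sections \ref{ss:weak}--\ref{ss:dens} give \eqref{c1}, \eqref{ts3}, $\Div\vU=0$ and the stated boundary conditions. By \eqref{flux}, we can pass to the limit in \eqref{ent}, and in \eqref{mom} for solenoidal test functions. This gives the two evolution equations.

In case (ii), suppose that the quantity in question is bounded along a sequence $\ep\to0$. By \eqref{growth} and \eqref{coerc}, the functions $\cR_\ep$, $(p-\pb)/\ep$, $\vre\vue$, $\vre\vue\otimes\vue$ and $\bS_\ep$ are then bounded in $L^1L^1$. Multiply \eqref{nsf2} by $\delta^2$. Since $\delta\to0$ and $\delta^2/\ep\to0$, all terms but the centrifugal force tend to zero in the sense of distributions. We get $\rb\Grad|\vc x_h|^2 = 0$ in $\Omega$, which is absurd. \qed

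\section{Concluding remarks}

\begin{enumerate}
\item Formula \eqref{ts0} describes the net effect of the initial layer. The planar solenoidal part of the momentum and the entropy pass through it unchanged. The pressure relaxes to hydrostatic balance, and the temperature adjusts adiabatically.

\item The proof also covers the no--slip condition on the whole boundary. One replaces $V$ by $W^{1,2}_0(\Omega;\R^3)$. The planar field found in Lemma \ref{L1} then vanishes on the plates, hence everywhere. All arguments apply with $\mathcal D_h = L^2_h = \{0\}$. Theorems \ref{T1} and \ref{T2} hold with \eqref{ts1} replaced by $\vU\equiv0$, so the limit is pure conduction.

\item Lemma \ref{L2} is proved by contradiction, and we obtain no rate of convergence. In Theorem \ref{T2}, the required smallness of $\ep$ depends on the bound for the initial scaled energy. We do not know whether the eventual bound on $E_\ep$ holds, at a fixed small $\ep$, for all finite energy data at once.
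\end{enumerate}

\end{document}
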